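\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\title{How Many Instruments Identify a Dynamic Game?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimates of a dynamic game usually rest on a discount factor and a shock distribution that the researcher has chosen. Variation in the law of motion can replace both choices. Call a market characteristic a transition instrument if it shifts the state transition and nothing else. For almost every way in which two continuous instruments can shift the transition, equilibrium play identifies each player's discount factor and, up to scale, every effect of rivals' actions on that player's payoff. Shock distributions are nonparametric and may vary with the state, payoffs are unrestricted provided the state matters to each player, and equilibrium selection is arbitrary. The count of two does not grow with the number of players, states, or actions. It cannot be lowered: over a short range, one instrument is consistent with every nearby payoff and discount factor. With binary actions, the same two instruments identify counterfactual equilibria on an open set of choice probabilities. If shocks also have mean zero and an analytic surplus, they identify the entire game up to location and scale. A second theorem covers entry games in which only the exogenous demand process varies.
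\end{abstract}

\noindent\textit{Keywords:} dynamic games, nonparametric identification, discount factor, exclusion restrictions, envelope theorem.

\noindent\textit{JEL classification:} C14, C57, C73.

\section{Introduction}

Consider two retail chains that compete in many towns. A given level of demand yields the same profit in every town, but demand grows faster in some towns and is more volatile in others. The chains enter and exit at different rates across towns because they expect different futures. A researcher would like to read profits and patience off those differences.

Liu and Lin (2026a) show how much variation that reading takes when the distribution of private shocks is known. Two transition laws, crossed with enough rival policies, recover a player's payoff up to a constant. The discount factor is either known or recovered from randomized transfers. Their designs set rival policies separately from the transition law, whereas a researcher who cannot pay transfers sees only the policy that equilibrium attaches to each law. The known shock distribution also does much of the work, because it converts every choice probability into a value difference. Without it, a weak response to a better future could reflect either impatience or noise.

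This paper asks what the transition law identifies by itself, when payoffs, discount factors, and shock distributions are all unknown and play is in equilibrium. The relevant count is then the number $m$ of continuous market characteristics that shift the transition. The smallest number that generically gives identification from every open range of those characteristics is
\begin{equation}
m_{\min}=2,
\end{equation}
whatever the number of players, states, and actions. With two instruments, every model that fits the data has the true discount factors. Up to a change of units it also has the true strategic effects and, on an open range of the instruments, the true value functions. The only substantive condition on the game is that no player is indifferent among all public states. The rule that selects among equilibria may be discontinuous.

The reason is the envelope theorem. Whatever the shock distribution, a change in a player's value equals the average change in her action values, weighted by her observed choice probabilities. A conjectured payoff and discount factor, together with a starting value, therefore determine how value evolves along any path of markets. One instrument supplies one path, and a shock distribution can be fitted to any nearby conjecture. Two instruments supply closed loops, and value must return to where it started. The work lies in showing that this requirement rejects every false conjecture, even though rivals' responses are generated by the game and cannot be chosen.

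The conclusion survives in the standard entry model, where actions become tomorrow's incumbency and the instruments move only an exogenous demand process. With enough demand states and generic payoffs, two instruments again identify all discount factors. They identify payoffs up to transformations that never affect behavior.

Rust (1994) and Magnac and Thesmar (2002) show that choice data from one environment do not determine payoffs, patience, or shocks. Later work has mostly relaxed these one at a time. Given the shock distribution, Komarova et al.\ (2018), Abbring and Daljord (2020), and Hao, Kasahara, and Shimotsu (2026) obtain the discount factor from restrictions on payoffs, and Liu and Lin (2026b) obtain it from time variation in choice. Tang (2009), Cao, Cohen, and Szpruch (2021), and Rolland et al.\ (2022) recover a single agent's payoff from several transition laws, again with known shocks. Amin and Singh (2016) let an experimenter choose those laws. Aguirregabiria (2010), Blevins (2014), Chen (2017), and Buchholz, Shum, and Xu (2021) leave the shock distribution unspecified in single-agent problems and rely on continuous variables that enter payoffs. With discrete states, Norets and Tang (2014) obtain bounds. Here all three objects are unknown at once, for every player, and no instrument enters any payoff. The loop restriction is a dynamic form of the symmetry of choice probabilities (McFadden 1981), which Allen and Rehbeck (2019) use for identification in static models. The notion of generic design is that of Hunt, Sauer, and Yorke (1992), and the device of imposing more generic equations than there are unknowns follows Sontag (2002). The regularity arguments are in the style of Kohlberg and Mertens (1986) and Doraszelski and Escobar (2010).

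Section~\ref{sec:model} sets up the game and solves a two-state example. Section~\ref{sec:count} states the obstruction and the main theorem, and Section~\ref{sec:why} explains the argument. Section~\ref{sec:entry} turns to entry games and Section~\ref{sec:types} to latent market types. Proofs are in the appendix.

\section{What the researcher sees and what stays hidden}
\label{sec:model}

\subsection{The game and the data}

There are $N\ge1$ players and $M\ge2$ public states. Player $j$ has $A_j\ge2$ actions, labelled from $0$, and $\cA$ is the finite set of action profiles. A kernel $P(x'\mid x,a)$ moves the state. Kernels belong to a family $\cK$, an open subset of an affine space whose space of directions is $\cY$. Unless stated otherwise, $\cK$ is the set of all strictly positive kernels.

A \emph{specification} for player $j$ consists of a flow payoff $u_j(x,a)$, a discount factor $\beta_j\in(0,1)$, and, for each state, a law for the vector $\varepsilon_j$ of additive action-specific shocks. Shocks are private. Given the state, they are independent across players, of the past, and of the transition. They are integrable and produce ties with probability zero at all action values. The surplus
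\[
S_{jx}(v)=\mathbb E\Bigl[\max_{a_j}\{v(a_j)+\varepsilon_j(a_j)\}\Bigm| x\Bigr]
\]
is then convex and $C^1$, and its gradient is the vector of choice probabilities.

Write $a=(a_j,b)$, and let $q_j(b\mid x)$ be the product of the rivals' choice probabilities. Player $j$'s best response $p_j$ is determined by
\begin{gather}
v_j(x,a_j)=\sum_b q_j(b\mid x)\,Q_j(x,a_j,b),\qquad Q_j=u_j+\beta_jPV_j,\label{eq:v}\\
V_j(x)=S_{jx}\bigl(v_j(x,\cdot)\bigr),\qquad p_j(\cdot\mid x)=\nabla S_{jx}\bigl(v_j(x,\cdot)\bigr).\label{eq:V}
\end{gather}
Given $(P,q_j)$, the solution is unique by contraction. A Markov perfect equilibrium solves these equations for all players at once.

\begin{assumption}[Smooth true shocks]
\label{ass:smooth}
In the true game, each $S_{jx}$ is $C^\infty$ with a Hessian of rank $A_j-1$ everywhere, and the differences $(\varepsilon_j(a_j)-\varepsilon_j(0))_{a_j\ne0}$ have a continuous positive density.
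\end{assumption}

Logit and probit qualify. The researcher does not know which law is the true one, and candidate specifications need not satisfy the assumption.

\begin{assumption}[Transition instrument]
\label{ass:excl}
Markets are indexed by a time-invariant vector $z$ in a bounded open set $Z\subset\R^m$. Specifications do not depend on $z$. The kernel in market $z$ is $P_z$. The map $z\mapsto P_z$, called the \emph{design}, is smooth and takes values in a compact subset of $\cK$.
\end{assumption}

The researcher observes $P_z$ and the choice probabilities of one equilibrium at $P_z$. Nothing is assumed about how that equilibrium is selected. A candidate specification, marked by tildes, \emph{rationalizes} player $i$ at $z$ if its best response to $P_z$ and the rivals' policies is player $i$'s policy.

Some designs are useless, a constant one for instance. The results hold outside a negligible class. Put $n=M|\cA|+M+1$.

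\begin{definition}[Almost every design]
\label{def:ae}
A property holds for almost every design if, for each design $P$, it holds at $P+\Gamma$ for Lebesgue-almost every polynomial map $\Gamma:\R^m\to\cY$ of degree at most $n+1$ such that $P+\Gamma$ is a design.
\end{definition}

A small random perturbation of any design thus has the property with probability one. The exceptional designs below depend on the true game. They do not depend on the equilibrium selection or on the candidate.

\subsection{What no instrument identifies}

Fix $\lambda>0$, a constant $c$, and a function $\kappa(x,a_i)$. The specification
\begin{equation}
\label{eq:gauge}
\tilde\beta=\beta_i,\qquad \tilde u=\lambda u_i+\kappa+c,\qquad \tilde\varepsilon=\lambda\varepsilon_i-\kappa(x,\cdot)
\end{equation}
changes the units of utility and relabels part of the shock as payoff. It has the same best response as the truth to every kernel and every rival policy. Identification can only be up to \eqref{eq:gauge}.

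Patience is also invisible when the future does not matter. If $V_i$ is constant across states in every observed market, player $i$ acts myopically and every discount factor fits. Call an equilibrium \emph{nondegenerate} if no player's value function is constant across states. A constant $V_j$ requires the one-period surplus to be the same in all states. Every equilibrium is therefore nondegenerate if each player strictly ranks some pair of states, in one-period surplus, whatever the rivals do in either. Proposition~\ref{prop:generic} shows that nondegeneracy also holds for generic payoffs.

\subsection{A two-state example}

Take one player, two states, and two actions. Let $\pi(x,a)$ be the probability of moving to state $1$, let $\Delta(x)=\pi(x,1)-\pi(x,0)$, and let $\nu=V(1)-V(0)\ne0$. The incentive to take action $1$ at $x$ is a constant plus $\beta\Delta(x)\nu$.

With two instruments, some direction in $z$ leaves the choice probability at $x$ unchanged. Use primes for derivatives in that direction, and suppose $\Delta(x)$ and $\Delta'(x)$ are nonzero. The incentive does not move, so $\nu'/\nu=-\Delta'(x)/\Delta(x)$. The envelope theorem gives a second equation, $\nu'=\beta\mu\nu+\beta\rho\nu'$, where
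\begin{align*}
\rho&=\textstyle\sum_a p(a\mid1)\pi(1,a)-\sum_a p(a\mid0)\pi(0,a),\\
\mu&=\textstyle\sum_a p(a\mid1)\pi'(1,a)-\sum_a p(a\mid0)\pi'(0,a).
\end{align*}
Eliminating $\nu'/\nu$ leaves
\begin{equation}
\frac1\beta=\rho-\mu\,\frac{\Delta(x)}{\Delta'(x)}.
\end{equation}
Everything on the right is observed. With one instrument there is typically no direction that holds the choice probability fixed.

\section{How many instruments restore identification?}
\label{sec:count}

\subsection{Scalar obstruction}

Along a single path that never revisits a choice probability, each market probes a new part of the shock distribution. The distribution can then absorb any small error in the other primitives.

\begin{proposition}[One instrument]
\label{prop:one}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:excl} hold with $m=1$ and any family $\cK$. Consider a smooth family of equilibria on a neighborhood of a compact interval $I$. Suppose that for each $x$ the path $z\mapsto p_i^z(\cdot\mid x)$ is injective on $I$ with nonzero velocity. Then every $(\tilde u,\tilde\beta)$ in a neighborhood of $(u_i,\beta_i)$ rationalizes player $i$ on $I$, with shock laws that satisfy Assumption~\ref{ass:smooth} and have the true means. If the true law is the same in all states and the $M$ paths are disjoint, the new law can be taken the same in all states.
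\end{proposition}

The hypothesis covers every range on which responses are monotone with nonzero slope. For almost every scalar design, it holds on a short interval around almost every point of any branch of nondegenerate equilibria (Lemmas~\ref{lem:generic} and~\ref{lem:control}). Theorem~\ref{thm:main} below is therefore false for $m=1$.

\subsection{Two instruments}

A set is \emph{meager} if it is a countable union of nowhere dense sets. Every nonempty open set is nonmeager, and $Z^*=Z$ is the leading case below.

\begin{theorem}[Two instruments identify the game]
\label{thm:main}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:excl} hold with $m\ge2$. For almost every design, the following is true under every equilibrium selection. Let $Z^*\subset Z$ be a nonmeager set on which the observed equilibria are nondegenerate. There are a ball $Z_0\subset Z$ and a smooth family of equilibria $(v^z)_{z\in Z_0}$, equal to the observed equilibrium on a dense subset of $Z_0$, with the following property. For every player $i$ and every specification that rationalizes $i$ on $Z^*$, there are $\lambda>0$, $c$, and $\kappa(x,a_i)$ such that
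\begin{enumerate}
\item[(A)] $\tilde\beta=\beta_i$;
\item[(B)] $\tilde u(x,a_i,b)=\lambda u_i(x,a_i,b)+\kappa(x,a_i)+c$ for all $(x,a_i,b)$;
\item[(C)] for every $x$ and $z\in Z_0$, at $v=v_i^z(x,\cdot)$,
\[
\tilde S_x\bigl(\lambda v+\kappa(x,\cdot)\bigr)=\lambda S_{ix}(v),\qquad
\nabla\tilde S_x\bigl(\lambda v+\kappa(x,\cdot)\bigr)=\nabla S_{ix}(v).
\]
\end{enumerate}
Conversely, any specification satisfying (A)--(C) rationalizes player $i$ along that family, with value function $\lambda V_i^z+c/(1-\beta_i)$.
\end{theorem}

The identified set on $Z_0$ is thus exact. It consists of the transformations \eqref{eq:gauge}, together with changes in the shock law that leave the surplus and its gradient alone at the action values that occur. Part (B) recovers every strategic effect $u_i(x,a_i,b)-u_i(x,a_i,b')$ up to one scale, including interactions among any number of rivals.

\subsection{Counterfactuals and the complete game}

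Two instruments recover the finite-dimensional part of the model. Tracing the surplus on an open set takes $A_i-1$ instruments, which adds nothing when players have two or three actions. Call a game \emph{consistent} if each of its specifications rationalizes the corresponding player on $Z^*$.

\begin{corollary}[Counterfactual equilibria]
\label{cor:cf}
In Theorem~\ref{thm:main}, let $m\ge A_i-1$ for all $i$. Then $Z_0$ can be chosen so that each set $O_{ix}=\{p_i^z(\cdot\mid x):z\in Z_0\}$ is open in the simplex. At every kernel, observed or not, every consistent game has the same equilibria in $\prod_{i,x}O_{ix}$ as the true game.
\end{corollary}

The region contains an equilibrium for every kernel near $P_z$, $z\in Z_0$. A surface of kernels therefore reveals the response to a small change of the transition in any direction.

\begin{corollary}[Analytic shocks]
\label{cor:analytic}
In Corollary~\ref{cor:cf}, suppose also that true and candidate shocks have mean zero and real-analytic surplus functions. Then $\tilde\beta=\beta_i$ and $\tilde u=\lambda u_i+c$, and in every state the candidate's shock differences are distributed as $\lambda$ times the true ones. The whole equilibrium correspondence is identified.
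\end{corollary}

The analytic class is infinite dimensional and contains logit and probit. In Corollary~\ref{cor:analytic} no action's payoff is normalized, and no state variable is excluded from payoffs.

\section{Why two are enough}
\label{sec:why}

\subsection{A restriction that omits the shock distribution}

An equilibrium is \emph{regular} if \eqref{eq:v}--\eqref{eq:V}, viewed as equations in $v$, have a nonsingular Jacobian. A \emph{branch} is a smooth map from an open subset of $\cK$ to regular equilibria. Write $d_Y$ for the derivative along a branch in the direction $Y\in\cY$.

Fix a player $i$ and let $q=q_i$. For arrays indexed by $(x,a_i)$, define
\[
\langle\pi,y\rangle(x)=\sum_{a_i}\pi(a_i\mid x)\,y(x,a_i).
\]
Let $P^q(x,a_i)=\sum_b q(b\mid x)P(\cdot\mid x,a_i,b)$, and define $Y^q$ in the same way. The equilibrium transition matrix is $\bar P=\langle p_i,P^q\rangle$.

A \emph{conjecture} is a triple $\xi=(\tilde u,\tilde\beta,\tilde V)$ with $\tilde V\in\R^M$. Conjectures form an open subset of $\R^n$. Given $\xi$, put $\tilde Q=\tilde u+\tilde\beta P\tilde V$ and \emph{define}
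\begin{equation}
\label{eq:lin}
\begin{gathered}
\tilde y=\sum_b (d_Yq)\,\tilde Q+\tilde\beta\,Y^q\tilde V,\\
d_Y\tilde V=(I-\tilde\beta\bar P)^{-1}\langle p_i,\tilde y\rangle,\qquad
d_Y\tilde v=\tilde y+\tilde\beta P^q\,d_Y\tilde V.
\end{gathered}
\end{equation}
At the truth, these formulas give the actual derivatives of $V_i$ and $v_i$. Finally, let
\begin{equation}
\Omega(X,Y)=\langle d_Xp_i,\,d_Y\tilde v\rangle-\langle d_Yp_i,\,d_X\tilde v\rangle\in\R^M.
\end{equation}
The vector $\Omega$ depends on the branch, the kernel, and the conjecture. It does not involve the candidate's shock law.

\begin{lemma}[Envelope and symmetry]
\label{lem:env}
Let $\cK$ be any family. Suppose a specification rationalizes player $i$ along a branch for all $z$ in an open set. Then its value function $\tilde V^z$ is smooth, and
\begin{equation}
\label{eq:transport}
\frac{\partial\tilde V^z}{\partial z_k}=d_{Y}\tilde V\quad\text{with } Y=\frac{\partial P_z}{\partial z_k},\qquad k=1,\dots,m.
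\end{equation}
If $m\ge2$, then also $\Omega(\partial P_z/\partial z_1,\partial P_z/\partial z_2)=0$.
\end{lemma}

\subsection{One surface tests every direction}

Lemma~\ref{lem:env} gives symmetry in one pair of directions. Move along the first instrument, however, and the second direction keeps turning. Each turn imposes another equation on the same $n$ unknowns. After $n+1$ generic turns, the only surviving conjectures are those that are symmetric against every direction.

\begin{lemma}[Generic designs]
\label{lem:generic}
Let $\cK$ be any family. Fix a branch on which $P\mapsto(p_j(\cdot\mid x))_j$ is a submersion for each $x$. For almost every design and almost every $z$ with $P_z$ in the domain of the branch, the following hold, with $X=\partial P_z/\partial z_1$.
\begin{enumerate}
\item[(a)] If $m\ge2$, every specification that rationalizes player $i$ along the branch near $z$ satisfies $\Omega(X,Y)=0$ at $z$ for all $Y\in\cY$.
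\item[(b)] For each $x$, the distributions of the action profile at $x$, taken over any neighborhood of $z$, span $\R^{\cA}$.
\item[(c)] For all $j$ and $x$, $d_Xp_j(\cdot\mid x)\ne0$, and the derivative of $p_j^z(\cdot\mid x)$ in $z$ has rank $\min\{m,A_j-1\}$.
\end{enumerate}
\end{lemma}

\subsection{Only the truth passes}

A change in the kernel can reward one of player $j$'s actions and penalize another, so that it averages out for everybody else. Transition variation can therefore steer each rival separately, as a transfer would.

\begin{lemma}[Transitions steer equilibrium play]
\label{lem:control}
\leavevmode
\begin{enumerate}
\item[(a)] The kernels that have an irregular nondegenerate equilibrium form a $\sigma$-compact null set.
\item[(b)] On a branch of nondegenerate equilibria, $P\mapsto p$ is a submersion. Moreover, given any zero-sum row vectors $D(x,a_i)$ and any zero-sum vectors $\pi_j(\cdot\mid x)$, $j\ne i$, some direction $Y$ has $Y^q=D$ and $d_Yp_j=\pi_j$ for all $j\ne i$.
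\item[(c)] On such a branch, for almost every $(P,X)$, any $M-1$ rows of $\dot P=\langle d_Xp_i,P^q\rangle$ are linearly independent.
\end{enumerate}
\end{lemma}

Three kinds of direction now test a conjecture, and each leaves player $i$'s true behavior unchanged. The first moves probability among states without changing expected value, and it reveals $V_i$. The second changes values by a dynamic potential, and it reveals $\beta_i$. The third moves a rival and compensates player $i$, and it reveals strategic effects.

\begin{lemma}[Symmetry determines the conjecture]
\label{lem:truth}
Let $(P,X)$ be as in Lemma~\ref{lem:control}(c), and let $\Omega(X,Y)=0$ for all $Y$. Then there are numbers $\lambda$ and $c_0$ such that $\tilde V=\lambda V_i+c_0\ones$, $\lambda(\tilde\beta-\beta_i)=0$, and
\begin{equation}
\label{eq:marg}
\sum_{a_i,b}p_i(a_i\mid x)\,d_Yq(b\mid x)\,(\tilde u-\lambda u_i)(x,a_i,b)=0\qquad\text{for all }x\text{ and }Y.
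\end{equation}
\end{lemma}

Equation~\eqref{eq:marg} concerns only each rival's marginal effect at current play. Lemma~\ref{lem:generic}(b) extends it to all interactions.

\begin{remark}[A linear test]
For fixed $\tilde\beta$, system \eqref{eq:transport} is linear and homogeneous in $(\tilde u,\tilde V^z)$, with observed coefficients. Until it signs $\lambda$, the proof of Theorem~\ref{thm:main} uses rationalization only through this system. So $\beta_i$ is the unique number at which the system has a solution on $Z_0$ with $\tilde V^z$ nonconstant across states.
\end{remark}

\section{Entry games with exogenous demand}
\label{sec:entry}

Applied models restrict the kernel. In the entry game of Aguirregabiria and Mira (2007), $N\ge2$ firms choose whether to be active, so $\cA=\{0,1\}^N$. The state is $x=(s,\ell)$, where $s$ is one of $M_0$ demand levels and $\ell\in\cA$ is last period's action profile. The kernel is
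\[
P(s',\ell'\mid s,\ell,a)=T(s'\mid s)\,1\{\ell'=a\}.
\]
In this section $\cK$ is the set of strictly positive stochastic matrices $T$. An instrument can no longer target a firm, an action, or an incumbency pattern.

Liu and Lin (2026a) point out that lagged-action kernels leave some payoff ambiguity even when shocks are known. In the present family, adding
\begin{equation}
\label{eq:entrygauge}
c(\ell)-\beta_i\,c(a)+g(s)
\end{equation}
to the flow payoff changes no choice under any $T$. The question is whether unknown patience and unknown shocks cost anything beyond \eqref{eq:gauge} and \eqref{eq:entrygauge}.

Let $H$ be the space of functions on $\cA$ modulo constants, and let $H_{-j}\subset H$ consist of those that ignore $a_j$. The symbol $a_k$ also denotes the $k$th coordinate function. For $w:\cA\to\R$, let $w[\pi]$ be its expectation when firms are independently active with probabilities $\pi=(\pi_1,\dots,\pi_N)$, and let $\partial_kw[\pi]$ be the derivative in $\pi_k$. Write $p(x)$ for the equilibrium activity probabilities and define
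\[
(\Pi_sw)(\ell)=w[p(s,\ell)].
\]
The matrix $\Pi_s$ fixes constants, so it acts on $H$. Regard $V_j(s)=V_j(s,\cdot)$ as an element of $H$. Let $\psi_{jx}>0$ be the slope of firm $j$'s activity probability in its value difference. The \emph{stage Jacobian} $J_x$ has diagonal entries $1/\psi_{jx}$ and off-diagonal entries $-\partial_j\partial_kQ_j(x)[p(x)]$.

\begin{definition}[Rich equilibrium]
An equilibrium is \emph{rich} if it is regular and the following hold.
\begin{enumerate}
\item[(E1)] The $M_0$ points $(V_1(s),\dots,V_N(s))$ affinely span $H^N$.
\item[(E2)] Every $J_x$ is invertible.
\item[(E3)] Every $\Pi_s$ is invertible, and every minor of $T$ of order $M_0-1$ is nonzero.
\item[(E4)] For all $j$ and $s_0$: if $r\in H$ and $w_s\in H_{-j}$ satisfy $\Pi_sw_s-r\in H_{-j}$ for all $s\ne s_0$, then $r\in H_{-j}$ and every $w_s$ is zero.
\item[(E5)] For all $k$: the only pairs of a linear map $L:H\to H$ and an element $w\in H$ with $L\Pi_sa_k=\Pi_sw$ for all $s$ are the multiples of $(I,a_k)$.
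\end{enumerate}
\end{definition}

Each is a maximal-rank condition, hence open, and the last three involve only observables. Condition (E1) needs $M_0>N(2^N-1)$, which is seven demand levels in a duopoly.

\begin{theorem}[Two demand-process instruments]
\label{thm:entry}
In the entry game, Theorem~\ref{thm:main} holds with ``rich'' in place of ``nondegenerate'' and with (B) replaced by
\[
\tilde u(x,a)=\lambda u_i(x,a)+\kappa(x,a_i)+c(\ell)-\beta_i\,c(a)+g(s)
\]
for some functions $c$ and $g$. The candidate's value function is $\lambda V_i^z(x)+c(\ell)+[(I-\beta_iT_z)^{-1}g](s)$. Corollary~\ref{cor:cf} holds for all counterfactual demand processes. Under the shock conditions of Corollary~\ref{cor:analytic}, $\kappa=0$ and the laws of shock differences are identified up to the scale $\lambda$.
\end{theorem}

Richness is generic, both among all payoffs and within the usual applied class. Call the game \emph{standard} if no firm's payoff or shock law depends on its rivals' lagged actions. For a standard game, define the square matrices
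\[
R_{j,s,\ell_j}=\bigl[q_j(b\mid s,\ell_j,\ell_{-j})\bigr]_{\ell_{-j},\,b}.
\]
Their invertibility is an observable rank condition of the kind used by Pesendorfer and Schmidt-Dengler (2008).

\begin{proposition}[Generic payoffs]
\label{prop:generic}
Fix discount factors and shock laws satisfying Assumption~\ref{ass:smooth}. In each case below, for almost every payoff profile and almost every design, the statement holds at all $z$ outside a meager null set.
\begin{enumerate}
\item[(i)] With unrestricted kernels, every equilibrium is nondegenerate.
\item[(ii)] In the entry game with $M_0>N(2^N-1)$, every equilibrium is rich.
\item[(iii)] In the standard entry game with $M_0>N(2^N-1)$ and analytic surplus functions, every equilibrium with invertible matrices $R_{j,s,\ell_j}$ is rich. Here ``almost every'' refers to standard payoffs.
\end{enumerate}
\end{proposition}

Suppose the truth and the candidate are both standard, with analytic mean-zero shocks. Then $c$ can depend only on the firm's own action, so every competitive effect is identified up to the scale $\lambda$. What remains is $g(s)$ and the one-parameter confounding of entry cost, fixed cost, and scrap value described by Aguirregabiria and Suzuki (2014).

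\section{Unobserved heterogeneity}
\label{sec:types}

Suppose markets belong to finitely many latent types, each with its own game and design. Panel methods can recover the type-specific kernels and policies at each $z$ (Kasahara and Shimotsu 2009). They do not say which component at one $z$ belongs with which component at another, a matching problem stressed by Aguirregabiria and Mira (2019). No matching is needed here.

\begin{corollary}[Unlabelled types]
Let each true type satisfy the hypotheses of Theorem~\ref{thm:main} or Theorem~\ref{thm:entry} with $Z^*=Z$. Consider a candidate model with countably many types that explains each observed kernel and policy as an equilibrium of one of them, under any assignment. Then for each true type, some candidate type satisfies the conclusions of that theorem for all players.
\end{corollary}

\begin{proof}
Fix a true type, and partition $Z$ according to the candidate type assigned to it. By Baire's theorem one cell is nonmeager. Use that cell as $Z^*$.
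\end{proof}

\section{Discussion}

When shocks are known, identification is a matter of counting environments, and the count grows with the number of rivals. When shocks are unknown, it is a matter of the dimension of the variation, and two dimensions are enough for any game covered here. Conditional on such instruments, the discount factor and the shock law can be treated as objects to estimate.

The results have three limits. First, they concern generic nonlinear designs. A particular design, such as an affine mixture of three kernels, may be exceptional, and whether almost every affine design suffices is open. Second, the instruments must be permanent market characteristics that are excluded from payoffs and shocks. Third, these are population statements, and the proofs use high-order variation. The bounds of Liu and Lin (2026a) show that high-order rival interactions are poorly measured from clustered policies even when shocks are known. Nothing here relaxes those bounds.

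\appendix

\section{Envelope equation, generic designs, and selection}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
The candidate's Bellman map is a $C^1$ contraction, so $\tilde V^z$ is $C^1$ by the implicit function theorem. Rationalization means $\nabla\tilde S_x(\tilde v^z(x,\cdot))=p_i^z(\cdot\mid x)$. The chain rule gives
\begin{equation}
\label{eq:envelope}
\frac{\partial\tilde V^z}{\partial z_k}=\Bigl\langle p_i^z,\frac{\partial\tilde v^z}{\partial z_k}\Bigr\rangle.
\end{equation}
Differentiating \eqref{eq:v} and substituting yields \eqref{eq:transport}. The right side of \eqref{eq:transport} is a smooth function of $(z,\tilde V^z)$, so $\tilde V^z$ is $C^\infty$ by induction. Equality of the mixed partials of $\tilde V^z$ in \eqref{eq:envelope} is the statement $\Omega=0$.
\end{proof}

The \emph{jet} of a design at $z$ is the list of its partial derivatives of orders $0$ through $n+1$. For fixed $z$, the jet of $P+\Gamma$ is an invertible affine function of $\Gamma$. Fubini's theorem then gives a fact used throughout:
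\begin{equation}
\label{eq:fubini}
\text{almost every design avoids a given null set of jets at almost every } z.
\end{equation}
In particular, the preimage of a $\sigma$-compact null set of kernels is, for almost every design, a countable union of closed null sets, and so is meager. Recall also that a nonzero polynomial vanishes on a null set, and that submersions pull null sets back to null sets.

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
By \eqref{eq:fubini}, it suffices to show that each failure confines the jet to a null set.

(a) Let $\gamma(t)$ and $Y(t)$ be the values of the design and of its $z_2$-derivative at $z+(t,0,\dots,0)$. Let $\xi(t)$ be the candidate's conjecture there, and fix a state $x$. Define a linear functional $\omega(t)$ on $\cY$ as the $x$-component of $\Omega(\gamma'(t),\cdot)$, evaluated at $(\gamma(t),\xi(t))$. Lemma~\ref{lem:env} gives $\omega(t)Y(t)=0$ for small $t$. Hence
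\begin{equation}
\label{eq:leibniz}
\sum_{l=0}^{k}\binom kl\,\omega^{(k-l)}(0)\,Y^{(l)}(0)=0,\qquad k=0,\dots,n.
\end{equation}
By repeated use of \eqref{eq:transport}, each $\omega^{(k)}(0)$ is a smooth function of $\xi(0)$ and of $\gamma(0),\dots,\gamma^{(k+1)}(0)$. That function depends only on the branch. The vectors $Y^{(0)}(0),\dots,Y^{(n)}(0)$ are coordinates of the jet, distinct from the derivatives of $\gamma$.

The Jacobian of \eqref{eq:leibniz} in those coordinates is block triangular, with $\omega(0)$ on the diagonal. It has rank $n+1$ wherever $\omega(0)\ne0$. The pairs of a jet and a conjecture that satisfy \eqref{eq:leibniz} with $\omega(0)\ne0$ therefore form a manifold of codimension $n+1$. Conjectures have dimension $n$, so the projection of this manifold to the space of jets is null. Outside that projection, every rationalizing specification has $\omega(0)=0$. Take the union over $x$ and $i$.

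(b) Consider the Wronskian at $t=0$ of the $|\cA|$ functions $t\mapsto\prod_jp_j(a_j\mid x)$ along $\gamma$. It is a polynomial in the derivatives of the curve $(p_j(\cdot\mid x))_j$ up to order $|\cA|-1\le n+1$. It is not the zero polynomial. To see this, take $p_j(a_j\mid x)$ proportional to $e^{t\alpha_j(a_j)}$, with the sums $\sum_j\alpha_j(a_j)$ all distinct; the Wronskian is then a nonzero multiple of a Vandermonde determinant. A submersion is a projection in local coordinates, so it induces a submersion on jets of curves. Thus the Wronskian is nonzero outside a null set of jets, and a nonzero Wronskian implies spanning.

(c) At each $P$ the linear map $Y\mapsto d_Yp_j(\cdot\mid x)$ is onto. Both claims therefore hold for almost every list of first derivatives of the design.
\end{proof}

Let $\mathcal E$ be a relatively open set of pairs consisting of a kernel and a regular equilibrium. By the implicit function theorem, $\mathcal E$ is a union of branches, and countably many of them cover it. Fix such a cover before the design is drawn.

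\begin{lemma}[Arbitrary selection]
\label{lem:select}
Suppose the observed equilibria lie in $\mathcal E$ on a nonmeager set $Z^*$. Then there are a branch of the cover and a ball $Z_0$, mapped into its domain, such that the branch equals the observed equilibrium on a dense subset of $Z_0$ contained in $Z^*$. A specification that rationalizes player $i$ on $Z^*$ rationalizes $i$ along this branch on all of $Z_0$.
\end{lemma}

\begin{proof}
For each branch, collect the points of $Z^*$ at which it is the observed equilibrium. These countably many sets cover $Z^*$, so one of them is dense in a ball. Shrink the ball around a point of that set so that it is mapped into the branch's domain. The candidate's best response to the branch is continuous in $z$. It equals the branch's $p_i$ on a dense set, and hence everywhere on the ball.
\end{proof}

\section{Unrestricted kernels}
\label{app:main}

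\begin{proof}[Proof of Lemma~\ref{lem:control}]
Substitute \eqref{eq:V} into \eqref{eq:v}, and call the left side minus the right side the \emph{residual}. Fix a nondegenerate equilibrium and a player $j$. Choose $e_j\in\R^M$ with $e_j\cdot\ones=0$ and $\beta_j\,e_j\cdot V_j=1$. Consider two first-order changes.

First, let $\langle p_j,f\rangle=0$ and change $P(\cdot\mid x,a)$ by $f(x,a_j)e_j$. This changes $j$'s residual by $-f$. It averages to zero under $q_k$ for each $k\ne j$, so it affects neither $k$'s residual nor $Y^{q_k}$.

Second, change $v_j(x,a_j)$ by $h(x)$. This affects no choice probability and no other player's residual. It changes $j$'s residual by
\[
(G_jh)(x,a_j)=h(x)-\beta_jP^{q_j}(x,a_j)\,h,
\]
and $\langle p_j,G_jh\rangle=(I-\beta_j\bar P)h$.

Any array $r(x,a_j)$ equals $G_jh-f$ for $h=(I-\beta_j\bar P)^{-1}\langle p_j,r\rangle$ and $f=G_jh-r$. So any first-order residual of player $j$ can be removed without changing any choice probability, any other player's residual, or $Y^{q_k}$ for $k\ne j$.

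(a) It follows that the derivative of the residual in $(P,v)$ is onto at every nondegenerate equilibrium. These equilibria form a manifold, and the irregular ones are the critical points of its projection to $\cK$. The critical points form a $\sigma$-compact set, and Sard's theorem makes their image null.

(b) By Assumption~\ref{ass:smooth}, any zero-sum change in $p_j(\cdot\mid x)$ is produced by some change in $v_j(x,\cdot)$. Make such changes for all players and remove all residuals. By regularity, the result is the derivative of the branch in the constructed direction. So $P\mapsto p$ is a submersion.

For the second claim, start from $Y(\cdot\mid x,a)=D(x,a_i)$ and from changes in the rivals' values that produce the $\pi_j$. Player $i$'s linearized equations have a solution, given by \eqref{eq:lin} at the truth. Then remove each rival's residual. This leaves $Y^q$ and player $i$'s equations intact.

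(c) Taking $\pi_j=0$ in (b) shows that $P\mapsto P^q$ is a submersion. For fixed $P$, the map $X\mapsto d_Xp_i$ is linear and onto. Hence $(P,X)\mapsto(P^q,d_Xp_i)$ is a submersion. In the target space, the claim fails on an algebraic set. That set is proper: if $d_Xp_i(\cdot\mid x)$ moves weight from action $0$ to action $1$, the rows of $\dot P$ are $P^q(x,1)-P^q(x,0)$, which can be any small zero-sum vectors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:truth}]
Drop the index $i$, and write $\dot p=d_Xp_i$. Let $y$ be the array in \eqref{eq:lin} at the truth. If $y=Gh$ for some $h$, then \eqref{eq:lin} gives $d_Yv(x,a_i)=h(x)$, so $d_Yp_i=0$. For such $Y$, the equation $\Omega(X,Y)=0$ reads
\begin{equation}
\label{eq:test}
\langle\dot p,\tilde y\rangle+\tilde\beta\,\dot P\,(I-\tilde\beta\bar P)^{-1}\langle p,\tilde y\rangle=0.
\end{equation}
By Lemma~\ref{lem:control}(b), $D=Y^q$ and the changes in rivals' policies can be chosen freely.

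\emph{Step 1: values.} Suppose $\tilde V\notin\operatorname{span}\{V,\ones\}$. Choose $e$ orthogonal to $V$ and $\ones$ with $\tilde\beta\,e\cdot\tilde V=1$. Let $f(x,a_i)=\dot p(a_i\mid x)-\langle p,\dot p\rangle(x)$. Take $D=fe$ and $d_Yq=0$. Then $y=0$, $\tilde y=f$, and $\langle p,f\rangle=0$. So \eqref{eq:test} says $\|\dot p(\cdot\mid x)\|^2=0$ for all $x$, which contradicts $\dot P\ne0$. Hence $\tilde V=\lambda V+c_0\ones$.

\emph{Step 2: patience.} For any $h$, take $D=(Gh)e_i$ and $d_Yq=0$. Then $y=Gh$ and $\tilde y=(\lambda\tilde\beta/\beta)Gh$. Use $\langle\dot p,Gh\rangle=-\beta\dot Ph$ and $\langle p,Gh\rangle=(I-\beta\bar P)h$. Equation~\eqref{eq:test} becomes
\[
\frac{\lambda\tilde\beta}{\beta}\,(\tilde\beta-\beta)\,\dot P\,(I-\tilde\beta\bar P)^{-1}h=0.
\]
Since $h$ is arbitrary and $\dot P\ne0$, it follows that $\lambda(\tilde\beta-\beta)=0$.

\emph{Step 3: strategic effects.} Let $\delta=\tilde u-\lambda u$. By Steps 1 and 2, $\tilde Q=\lambda Q+\delta+\tilde\beta c_0$, and for every direction
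\begin{equation}
\label{eq:ytilde}
\tilde y=\lambda y+\sum_b(d_Yq)\,\delta.
\end{equation}
Change the rivals' policies at a single state $x_0$, and choose $D$ along $e_i$ so that $y=0$. Then $\tilde y$ vanishes off $x_0$. Let $\theta=\langle p,\tilde y\rangle(x_0)$ and $h_0=(I-\tilde\beta\bar P)^{-1}1_{x_0}$. At each $x\ne x_0$, equation~\eqref{eq:test} gives $\theta\,\dot P(x)h_0=0$. The vector $h_0$ is not constant, because $I-\tilde\beta\bar P$ maps constants to constants. The rows $\dot P(x)$, $x\ne x_0$, span the zero-sum vectors. Therefore $\theta=0$, which is \eqref{eq:marg} at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal E$ be the set of regular nondegenerate equilibria, with its countable cover. Take a design that satisfies Lemma~\ref{lem:generic} on every branch of the cover and satisfies Lemma~\ref{lem:control}(c) at almost every $z$ in the preimage of each branch's domain. Require also that the set in Lemma~\ref{lem:control}(a) have a meager preimage. By \eqref{eq:fubini}, almost every design qualifies. Delete that preimage from $Z^*$, and apply Lemma~\ref{lem:select} to obtain the branch and the ball $Z_0$.

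Fix $i$ and a rationalizing specification. By Lemma~\ref{lem:generic}(a), Lemma~\ref{lem:truth} applies at almost every $z\in Z_0$. By continuity,
\[
\tilde V^z=\lambda(z)V_i^z+c_0(z)\ones\qquad\text{on } Z_0.
\]
The functions $\lambda$ and $c_0$ are smooth because $V_i^z$ is nonconstant. At almost every $z$, equations \eqref{eq:marg} and \eqref{eq:ytilde} give $\langle p_i,\tilde y\rangle=\lambda\langle p_i,y\rangle$. Since $\lambda(\tilde\beta-\beta_i)=0$, it follows that $d_Y\tilde V=\lambda\,d_YV_i$ for every $Y$. Comparing with \eqref{eq:transport},
\[
\frac{\partial\lambda}{\partial z_k}V_i^z+\frac{\partial c_0}{\partial z_k}\ones=0 .
\]
So $\lambda$ and $c_0$ are constant on $Z_0$.

Thus $\delta=\tilde u-\lambda u_i$ is a fixed array. Take a rival $j$ and actions $a_j',a_j''$. In \eqref{eq:marg}, let $j$'s policy move weight from $a_j''$ to $a_j'$. The function
\[
a\mapsto\delta(x,a_j',a_{-j})-\delta(x,a_j'',a_{-j})
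\]
then has expectation zero under equilibrium play at $x$, for almost every $z\in Z_0$ and hence for all. By Lemma~\ref{lem:generic}(b) it is zero. So $\delta=\delta(x,a_i)$, and
\[
\tilde v^z=\lambda v_i^z+\delta+\tilde\beta c_0.
\]

It remains to sign $\lambda$. Take a point satisfying Lemma~\ref{lem:generic}(c). If $\lambda=0$, the candidate's choice probabilities do not depend on $z$, a contradiction. Convexity of $\tilde S_x$ gives
\[
0\le\langle d_Xp_i,d_X\tilde v\rangle=\lambda\,\langle d_Xp_i,d_Xv_i\rangle,
\]
and the last bracket is positive by Assumption~\ref{ass:smooth}. Hence $\lambda>0$, and so $\tilde\beta=\beta_i$.

Put $c=(1-\beta_i)c_0$ and $\kappa=\delta-c$. Then (B) holds, and $\tilde v^z=\lambda v_i^z+\kappa+c_0$. The candidate's equations \eqref{eq:V} are now (C). For the converse, substitute $\tilde V^z=\lambda V_i^z+c/(1-\beta_i)$ into \eqref{eq:v}--\eqref{eq:V} and use uniqueness of the solution.
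\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:cf} and~\ref{cor:analytic}]
Use Lemma~\ref{lem:generic}(c) to shrink $Z_0$ so that every map $z\mapsto p_i^z(\cdot\mid x)$ is a submersion. Then $O_{ix}$ is open, and so is
\[
\mathcal V_{ix}=\{v_i^z(x,\cdot)+t\ones:\ z\in Z_0,\ t\in\R\}.
\]
Undo the transformation \eqref{eq:gauge}, which changes no best response. The candidate now has the true payoff and discount factor, and its surplus equals the true one on $\mathcal V_{ix}$.

Fix $\pi\in O_{ix}$. For either surplus, the set of $v$ at which the gradient equals $\pi$ is convex. Near a point of $\mathcal V_{ix}$ that it contains, this set is a line parallel to $\ones$. It is therefore exactly that line. So the two games have the same solutions of \eqref{eq:v}--\eqref{eq:V} with choice probabilities in $\prod O_{ix}$, at every kernel.

If the surplus functions are analytic, the identity $\tilde S_x(\lambda v+\kappa(x,\cdot))=\lambda S_{ix}(v)$ extends from $\mathcal V_{ix}$ to all $v$. Let $v=t\,1_{a_i}$, subtract $\lambda t$, and send $t\to\infty$. This gives
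\[
\kappa(x,a_i)+\mathbb E[\tilde\varepsilon(a_i)\mid x]=\lambda\,\mathbb E[\varepsilon_i(a_i)\mid x],
\]
so $\kappa=0$. The derivative of a surplus in $v(0)$ is the distribution function of the shock differences, evaluated at $(v(0)-v(a_i))_{a_i\ne0}$. This identifies their law.
\end{proof}

\section{The scalar obstruction}

Buchholz, Shum, and Xu (2021) solve for a binary shock law given the payoff parameters. The construction below is in the same spirit.

\begin{proof}[Proof of Proposition~\ref{prop:one}]
The hypothesis persists on a slightly larger interval. On it, solve the linear differential equation \eqref{eq:transport} for $(\tilde u,\tilde\beta)$, using the derivatives of $P_z$ and $q^z$ along the given family. Start from the true value function at one point. Define $\tilde v^z$ by \eqref{eq:v}. Then \eqref{eq:envelope} holds, and $(\tilde V^z,\tilde v^z)\to(V_i^z,v_i^z)$ with all derivatives as $(\tilde u,\tilde\beta)\to(u_i,\beta_i)$.

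\emph{Step 1: a surplus that fits.} Fix $x$ and write $S=S_{ix}$. Let $y_z=(\tilde v^z(x,a_i)-\tilde v^z(x,0))_{a_i\ne0}$. At the truth this curve is an embedded arc, because $p_i^z(\cdot\mid x)$ is a smooth function of it. So there is a smooth function $\tau_0$, defined near the true arc, that returns the parameter $z$ on it. For a nearby candidate, $z\mapsto\tau_0(y_z)$ is close to the identity. Composing $\tau_0$ with the inverse of that map gives a function $\tau$ with $\tau(y_z)=z$. It is defined on a fixed neighborhood of the true arc over $I$ and depends smoothly on the candidate. Let $\chi$ be a smooth cutoff with compact support in that neighborhood, equal to one near that arc.

Put $f(z)=\tilde V^z(x)-S(\tilde v^z(x,\cdot))$. Let $\zeta(z)$ collect the coordinates $a_i\ne0$ of $p_i^z(\cdot\mid x)-\nabla S(\tilde v^z(x,\cdot))$. By \eqref{eq:envelope}, $f'=\zeta\cdot y'$. Define
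\[
\phi(y)=\chi(y)\Bigl[f(\tau(y))+\zeta(\tau(y))\cdot\bigl(y-y_{\tau(y)}\bigr)\Bigr].
\]
For $z\in I$ one has $\phi(y_z)=f(z)$ and
\[
\nabla\phi(y_z)=\zeta+(f'-\zeta\cdot y')\nabla\tau=\zeta(z).
\]
Regard $\phi$ as a function of value differences. Then $S+\phi$ has value $\tilde V^z(x)$ and gradient $p_i^z(\cdot\mid x)$ at $\tilde v^z(x,\cdot)$, as \eqref{eq:V} requires. Also $\phi\to0$ with all derivatives as the candidate tends to the truth.

\emph{Step 2: $S+\phi$ comes from a shock law.} Let $F$ be the distribution function of the true shock differences, and let $\sigma(y)=S(0,y)$. Then $F(-y)=1-\sum_k\partial\sigma/\partial y_k$. Define
\[
\tilde F(-y)=F(-y)-\sum_k\frac{\partial\phi}{\partial y_k}(y).
\]
The perturbation is smooth, small, and supported in a fixed compact set, on which the density of $F$ is bounded below. So $\tilde F$ is a distribution function with a continuous positive density. Let $\tilde\varepsilon(0)$ be the constant $\mathbb E[\varepsilon_i(0)\mid x]$, and let the shock differences have law $\tilde F$. Write $\tilde\sigma(y)$ for the resulting surplus at $(0,y)$.

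The function $\tilde\sigma-\sigma-\phi$ has zero derivative in the direction $\ones$. It tends to zero along $y-t\ones$ as $t\to\infty$. Hence it vanishes. For small $\phi$ the Hessian keeps its rank. The means are unchanged, because they are the limits of $S(t\,1_{a_i})-t$.

If the true law is common to all states and the paths are disjoint, choose cutoffs with disjoint supports and add the $M$ perturbations.
\end{proof}

\section{Entry games}

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
Fix a branch of rich equilibria. A direction $Y$ is now a matrix with zero row sums, and $d$ abbreviates $d_Y$. Let $w_j(s)$ be the derivative of $Q_j(s,\ell,\cdot)$, which does not depend on $\ell$. The linearized equilibrium equations at $x=(s,\ell)$ are
\begin{align}
w_j(s)&=\beta_j\sum_{s'}\bigl[Y(s'\mid s)V_j(s')+T(s'\mid s)\,dV_j(s')\bigr],\label{eq:D1}\\
\bigl(J_x\,dp(x)\bigr)_j&=\partial_jw_j(s)[p(x)],\label{eq:D2}\\
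dV_j(x)&=w_j(s)[p(x)]+\sum_{k\ne j}\partial_kQ_j(x)[p(x)]\,dp_k(x).\label{eq:D3}
\end{align}
Read $w_j(s)$ and $dV_j(s)$ in $H$. Any solution in $H$ lifts to an exact solution. Indeed, once representatives are chosen so that \eqref{eq:D3} holds, the error in \eqref{eq:D1} depends only on $(j,s)$. Since $I-\beta_jT$ is invertible, the error is removed by adding one function of $s$ to both $w_j$ and $dV_j$. By regularity, a solution in $H$ is thus the derivative of the branch.

Every array $w=(w_j(s))$ is produced by some direction. Given $w$, condition (E2) and equation \eqref{eq:D2} determine $dp$. Equation \eqref{eq:D3} determines $dV$. Condition (E1) allows \eqref{eq:D1} to be solved for $Y$ row by row. In particular $T\mapsto p(x)$ is a submersion for each $x$, so Lemma~\ref{lem:generic} applies. Note also that $w(s)=0$ implies $dp(s,\cdot)=0$ and $dV_j(s)=0$ for all $j$.

Fix a firm $i$, a direction $X$ with $d_Xp_i(x)\ne0$ for all $x$, and a conjecture with $\Omega(X,\cdot)=0$. By \eqref{eq:lin}, the conjecture satisfies \eqref{eq:D1} and \eqref{eq:D3} for $j=i$, with tildes and with the same $dp$. If $dp(s,\cdot)=0$, then $\Omega(X,Y)=0$ says that $\partial_i\tilde w(s)[p(s,\ell)]=0$ for all $\ell$. Since $\Pi_s$ is invertible,
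\begin{equation}
\label{eq:D4}
dp(s,\cdot)=0\quad\Longrightarrow\quad \tilde w(s)\in H_{-i}\ \text{ and }\ d\tilde V(s)=\Pi_s\tilde w(s).
\end{equation}

\emph{Step 0: a vanishing rule.} Suppose $r\in H$ and $\tilde w(s)\in H_{-i}$, $s\ne s_0$, satisfy
\begin{equation}
\label{eq:D5}
\tilde w(s)=\tilde\beta\Bigl[T(s_0\mid s)\,r+\sum_{s'\ne s_0}T(s'\mid s)\,\Pi_{s'}\tilde w(s')\Bigr]\qquad(s\ne s_0).
\end{equation}
Then $r=0$ and $\tilde w(s)=0$ for all $s\ne s_0$.

To see this, reduce \eqref{eq:D5} modulo $H_{-i}$, so that the left side vanishes. Invert the matrix $T$ with row and column $s_0$ deleted. This gives $\Pi_s\tilde w(s)+t_sr\in H_{-i}$, where each $t_s$ is nonzero by Cramer's rule and (E3). Condition (E4), applied to $-\tilde w(s)/t_s$, gives $\tilde w(s)=0$. Then \eqref{eq:D5} gives $r=0$.

\emph{Step 1: $\tilde V$ is affine in the true values.} Let $e$ be a zero-sum vector with $\sum_se(s)V_j(s)=0$ for all $j$. Let $Y$ have row $s_0$ equal to $e$ and all other rows zero. Then $w=0$, so \eqref{eq:D4} applies at every $s$, and \eqref{eq:D5} holds with $r=\Pi_{s_0}\tilde w(s_0)$. By Step 0 and invertibility of $\Pi_{s_0}$, $\tilde w$ vanishes at every $s$. The candidate's equation \eqref{eq:D1} at $s_0$ then gives $\sum_se(s)\tilde V(s)=0$. Every affine relation among the true values is thus a relation among the $\tilde V(s)$. Hence
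\[
\tilde V(s)=\sum_jL_jV_j(s)+c
\]
for linear maps $L_j:H\to H$ and some $c\in H$.

\emph{Step 2: the same maps carry derivatives.} Let $Y$ be any direction with $w(s)=0$ for $s\ne s_0$. By \eqref{eq:D1},
\[
\sum_{s'}Y(s'\mid s)\tilde V(s')=\sum_jL_j\Bigl[\frac{w_j(s)}{\beta_j}-T(s_0\mid s)\,dV_j(s_0)\Bigr].
\]
Substitute this and \eqref{eq:D4} into the candidate's equation \eqref{eq:D1}. For $s\ne s_0$ the result is \eqref{eq:D5} with $r=d\tilde V(s_0)-\sum_jL_j\,dV_j(s_0)$. Step 0 and the equation at $s_0$ give $d\tilde V(s)=0$ for $s\ne s_0$, and
\begin{equation}
\label{eq:D6}
d\tilde V(s_0)=\sum_jL_j\,dV_j(s_0),\qquad \tilde w(s_0)=\sum_j\frac{\tilde\beta}{\beta_j}L_jw_j(s_0).
\end{equation}

\emph{Step 3: values and patience.} Fix $j$ and $k\ne j$. Take $w_j(s_0)=a_k$, with all other entries of $w$ zero. Then $dp=0$ and $dV_j(s_0)=\Pi_{s_0}a_k$. By \eqref{eq:D4} and \eqref{eq:D6}, the element $w'=(\tilde\beta/\beta_j)L_ja_k$ lies in $H_{-i}$ and satisfies
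\[
L_j\Pi_{s_0}a_k=\Pi_{s_0}w'\qquad\text{for every } s_0.
\]
By (E5), $L_j=\lambda_jI$ and $w'=\lambda_ja_k$. Hence $\lambda_j(\tilde\beta-\beta_j)=0$. For $j\ne i$ choose $k=i$; then $\lambda_ja_i\in H_{-i}$ forces $\lambda_j=0$.

With $\lambda=\lambda_i$, this shows $\tilde V(s)=\lambda V_i(s)+c$ and $\lambda(\tilde\beta-\beta_i)=0$. The directions of Step 2 span $\cY$, because $Y\mapsto w$ is linear and onto. So $d\tilde V(s)=\lambda\,dV_i(s)$ in $H$ for every direction and every $s$.

\emph{Step 4: strategic effects.} Choose a representative of $c$, and put $\delta(x,a)=\tilde u(x,a)-\lambda u_i(x,a)+\tilde\beta c(a)$. Then $\tilde Q-\lambda Q_i-\delta$ depends only on $s$. For a direction as in Step 2, subtract $\lambda$ times \eqref{eq:D3} from the candidate's version and use \eqref{eq:D6}. The quantity
\begin{equation}
\label{eq:D7}
\sum_{k\ne i}\partial_k\delta(s_0,\ell)[p(s_0,\ell)]\,dp_k(s_0,\ell)
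\end{equation}
does not depend on $\ell$.

Fix $\ell$. The polynomial $\prod_j(\pi_j-p_j(s_0,\ell))$ equals $w[\pi]$ for a nonzero function $w$. Since $\Pi_{s_0}$ is invertible, it is nonzero at some $\pi=p(s_0,\ell')$. That point differs from $p(s_0,\ell)$ in every coordinate. For each $j$, pick $k\ne j$ and take
\[
w_j(s_0)=\theta_j\,a_j\bigl(a_k-p_k(s_0,\ell')\bigr).
\]
By \eqref{eq:D2}, $dp(s_0,\ell')=0$, while $dp(s_0,\ell)$ ranges over $\R^N$ as the numbers $\theta_j$ vary. So \eqref{eq:D7} is zero for all of them. Hence $\partial_k\delta(x)[p(x)]=0$ for every $x$ and $k\ne i$.

\emph{Step 5: conclusion.} Cover the rich equilibria by countably many branches, and take a design that satisfies Lemma~\ref{lem:generic} on all of them. Lemma~\ref{lem:select} supplies a branch and a ball $Z_0$. For a rationalizing specification, Steps 1--4 apply at almost every $z\in Z_0$.

By continuity, $\tilde V^z(s)=\lambda(z)V_i^z(s)+c(z)$ in $H$ throughout $Z_0$. The coefficients are smooth, since $V_i^z(s)$ varies with $s$ by (E1). Comparing $d\tilde V=\lambda\,dV_i$ with \eqref{eq:transport} shows that they are constant. Step 4 and Lemma~\ref{lem:generic}(b) then give $\delta=\delta(x,a_i)$. So for some function $f^z$ of $s$,
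\[
\tilde V^z(x)=\lambda V_i^z(x)+c(\ell)+f^z(s),\qquad
\tilde v^z=\lambda v_i^z+\delta+\tilde\beta\,(T_zf^z)(s).
\]
The last term does not depend on the action. The argument in Appendix~\ref{app:main} therefore gives $\lambda>0$ and $\tilde\beta=\beta_i$.

The candidate's equations \eqref{eq:V} now read
\[
\tilde S_x\bigl(\lambda v_i^z(x,\cdot)+\delta(x,\cdot)\bigr)-\lambda S_{ix}\bigl(v_i^z(x,\cdot)\bigr)=c(\ell)+\bigl[(I-\beta_iT_z)f^z\bigr](s),
\]
together with equality of the two gradients. That equality makes the left side constant in $z$. So $g=(I-\beta_iT_z)f^z$ does not depend on $z$. Putting $\kappa=\delta-c(\ell)-g(s)$ gives the stated payoff and (C).

The converse follows by substituting the stated value function. The corollaries are proved as before, undoing \eqref{eq:entrygauge} as well as \eqref{eq:gauge}.
\end{proof}

\section{Generic payoffs}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
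In each case, the pairs $(u,P)$ that have an offending equilibrium form a $\sigma$-compact set. It suffices to show that for almost every $P$ the offending payoffs are null. Fubini's theorem and \eqref{eq:fubini} then give the claim. Fix $P$, and in the entry game let $T$ have nonzero minors of order $M_0-1$.

\emph{Parametrizing equilibria.} The residual has a surjective derivative in $u$, so the equilibrium pairs $(u,v)$ form a manifold. By Sard's theorem, all equilibria are regular for almost every $u$.

Let $Q_j^\circ(x,a_j,b)=Q_j(x,a_j,b)-Q_j(x,a_j,0)$. The vector $v$ determines $(p,V)$. The pair $(v,Q^\circ)$ then determines $Q$ through \eqref{eq:v}, and hence determines $u_j=Q_j-\beta_jPV_j$. This is a smooth map between Euclidean spaces of equal dimension, and every equilibrium arises from it. A null set of pairs $(v,Q^\circ)$ therefore yields a null set of payoffs.

By Assumption~\ref{ass:smooth}, $v\mapsto(p,V)$ is a local diffeomorphism. So any proper algebraic condition on $(p,V)$ is met only on a null set of $v$.

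(i) Constancy of $V_j$ is such a condition.

(ii) Failure of (E1) is such a condition, because $M_0>N(2^N-1)=\dim H^N$. For each $v$, $\det J_x$ is a polynomial in $Q^\circ$ that is nonzero at $Q^\circ=0$. This handles (E2).

The remaining conditions say that certain matrices, polynomial in $p$, have maximal rank. It suffices to exhibit one value of $p$ for each, and boundary values are allowed. For (E3), take $p(s,\ell)=\ell$, so that $\Pi_s=I$.

For (E4), represent the class of $r$ in $H/H_{-j}$ by $\bar r(b)=r(1,b)-r(0,b)$. Assign a rival profile $b_s$ to each $s\ne s_0$ so that every profile is used. Let the rivals play $b$ at $\ell=(1,b)$ and play $b_s$ at $\ell=(0,b)$. The equations become
\[
w_s(b)-w_s(b_s)=\bar r(b)\qquad\text{for all } b \text{ and } s\ne s_0.
\]
Setting $b=b_s$ gives $\bar r=0$, and then every $w_s$ is constant.

For (E5), note that $M_0\ge2^N+1$. For each $\ell^*$, devote one demand level to the policy under which all firms are active if $\ell=\ell^*$ and none is otherwise. At that level the equation is $L1_{\ell^*}=\lambda1_{\ell^*}$, with $\lambda=w(1,\dots,1)-w(0,\dots,0)$. Hence $L=\lambda I$. One further level with $\Pi_s=I$ gives $w=\lambda a_k$.

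(iii) For standard payoffs, $Q_j$ does not depend on $\ell_{-j}$. On the open set of $v$ where the matrices $R$ are invertible, \eqref{eq:v} gives
\[
Q_j(s,\ell_j,a_j,\cdot)=R_{j,s,\ell_j}^{-1}\bigl(v_j((s,\ell_j,\ell_{-j}),a_j)\bigr)_{\ell_{-j}}.
\]
The standard payoff is thus a smooth function of $v$, and the two have equal dimension. Irregular equilibria are the critical points of this function. Sard's theorem handles regularity, and the arguments above handle (E1) and (E3)--(E5).

For (E2), the product of $\det J_x$ and a suitable power of the determinants of the matrices $R$ extends to an analytic function on the whole space of $v$. Evaluate it where $v_j(x,1)-v_j(x,0)=\ell_j$ for all $j$ and $x$. There each $R$ is a Kronecker product of invertible $2\times2$ matrices. The difference $Q_j(x,1,b)-Q_j(x,0,b)=\ell_j$ does not depend on $b$, so $J_x$ is diagonal with positive entries. The analytic function is therefore not identically zero, and its zero set is null.
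\end{proof}

\section*{References}
\begin{description}\itemsep0pt
\item Abbring, J. H., and \O. Daljord (2020). Identifying the discount factor in dynamic discrete choice models. \emph{Quantitative Economics} 11, 471--501.
\item Aguirregabiria, V. (2010). Another look at the identification of dynamic discrete decision processes: An application to retirement behavior. \emph{Journal of Business \& Economic Statistics} 28, 201--218.
\item Aguirregabiria, V., and P. Mira (2007). Sequential estimation of dynamic discrete games. \emph{Econometrica} 75, 1--53.
\item Aguirregabiria, V., and P. Mira (2019). Identification of games of incomplete information with multiple equilibria and unobserved heterogeneity. \emph{Quantitative Economics} 10, 1659--1701.
\item Aguirregabiria, V., and J. Suzuki (2014). Identification and counterfactuals in dynamic models of market entry and exit. \emph{Quantitative Marketing and Economics} 12, 267--304.
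\item Allen, R., and J. Rehbeck (2019). Identification with additively separable heterogeneity. \emph{Econometrica} 87, 1021--1054.
\item Amin, K., and S. Singh (2016). Towards resolving unidentifiability in inverse reinforcement learning. arXiv:1601.06569.
\item Blevins, J. R. (2014). Nonparametric identification of dynamic decision processes with discrete and continuous choices. \emph{Quantitative Economics} 5, 531--554.
\item Buchholz, N., M. Shum, and H. Xu (2021). Semiparametric estimation of dynamic discrete choice models. \emph{Journal of Econometrics} 223, 312--327.
\item Cao, H., S. N. Cohen, and \L. Szpruch (2021). Identifiability in inverse reinforcement learning. arXiv:2106.03498.
\item Chen, L.-Y. (2017). Identification of discrete choice dynamic programming models with nonparametric distribution of unobservables. \emph{Econometric Theory} 33, 551--577.
\item Doraszelski, U., and J. F. Escobar (2010). A theory of regular Markov perfect equilibria in dynamic stochastic games: Genericity, stability, and purification. \emph{Theoretical Economics} 5, 369--402.
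\item Hao, Y., H. Kasahara, and K. Shimotsu (2026). Semiparametric identification of the discount factor and payoff function in dynamic discrete choice models. arXiv:2507.19814, November 2026 version.
\item Hunt, B. R., T. Sauer, and J. A. Yorke (1992). Prevalence: A translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bulletin of the American Mathematical Society} 27, 217--238.
\item Kasahara, H., and K. Shimotsu (2009). Nonparametric identification of finite mixture models of dynamic discrete choices. \emph{Econometrica} 77, 135--175.
\item Kohlberg, E., and J.-F. Mertens (1986). On the strategic stability of equilibria. \emph{Econometrica} 54, 1003--1037.
\item Komarova, T., F. Sanches, D. Silva Junior, and S. Srisuma (2018). Joint analysis of the discount factor and payoff parameters in dynamic discrete choice models. \emph{Quantitative Economics} 9, 1153--1194.
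\item Liu, H., and Z. Lin (2026a). What variation identifies payoffs in a dynamic game? arXiv:2609.14069.
\item Liu, H., and Z. Lin (2026b). Identifying the discount factor in dynamic discrete choice with backward autoregressions. arXiv:2611.35350.
\item Magnac, T., and D. Thesmar (2002). Identifying dynamic discrete decision processes. \emph{Econometrica} 70, 801--816.
\item McFadden, D. (1981). Econometric models of probabilistic choice. In C. Manski and D. McFadden (eds.), \emph{Structural Analysis of Discrete Data with Econometric Applications}. MIT Press.
\item Norets, A., and X. Tang (2014). Semiparametric inference in dynamic binary choice models. \emph{Review of Economic Studies} 81, 1229--1262.
\item Pesendorfer, M., and P. Schmidt-Dengler (2008). Asymptotic least squares estimators for dynamic games. \emph{Review of Economic Studies} 75, 901--928.
\item Rolland, P., L. Viano, N. Sch\"urhoff, B. Nikolov, and V. Cevher (2022). Identifiability and generalizability from multiple experts in inverse reinforcement learning. arXiv:2209.10974.
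\item Rust, J. (1994). Structural estimation of Markov decision processes. In \emph{Handbook of Econometrics}, vol.~4. Elsevier.
\item Sontag, E. D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12, 553--583.
\item Tang, X. (2009). Rationalizable counterfactual choice probabilities in dynamic binary choice processes. PIER Working Paper 09-022.
\end{description}

\end{document}
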